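# Short proofs and exact exponents for the probability of delay and the number of idle servers in the Halfin–Whitt regime

Claude

*Autonomous unpublished manuscript*

**Abstract.** Goldberg proved three bounds for the steady-state FCFS $GI/GI/n$ queue in the Halfin–Whitt regime with excess parameter $B$. The probability of delay is at most $\exp(-\epsilon_1B^2)$ for large $B$, it is at most $1-\epsilon_2B$ for small $B$, and the tail of the number of idle servers has a Gaussian lower bound. We give short proofs of all three, with weaker assumptions and better constants. Both Gaussian exponents are identified exactly. The proofs rest on two inequalities for the stationary queue that hold for every $n$. They need no functional limit theorem and no theory of Gaussian processes.

**Key words:** many-server queues, Halfin–Whitt regime, probability of delay, coupling, peakedness. **MSC:** 60K25.

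## 1. Introduction.

In the Halfin–Whitt (H-W) regime [9], a queue with $n$ servers runs at traffic intensity $1-Bn^{-1/2}$, and $n\to\infty$. The limiting steady-state probability of delay (s.s.p.d.) is known explicitly for exponential [9] and deterministic [12] processing times. For general processing times, Reed [18] found the transient limit and Gamarnik and Goldberg [5] proved tightness in steady state. Aghajani and Ramanan [1] proved convergence of the steady states for a large class of distributions. None of these works gives a formula for the s.s.p.d.

Goldberg [7] showed that three scalings seen in the solvable cases persist in general. They concern the s.s.p.d. as $B\to\infty$, the s.s.p.d. as $B\to0$, and the tail of the number of idle servers. His proof constructs a dominating queue with artificial arrivals and server breakdowns, and passes to a Gaussian process using the limit theorems of [5]. It then estimates suprema of that process. The case $B\to0$ requires Slepian's lemma, a comparison with an Ornstein–Uhlenbeck process, and a path decomposition of the Bessel process.

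The closest later work also starts from the dominating queue of [5]. Li and Goldberg [15] bound the s.s.p.d. for every $n$, but with finitely many moments their bound decays polynomially in $B$. They also bound the mean queue length by a multiple of $1/(1-\rho)$, assuming $2+\epsilon$ moments. Hong [11] gives a much simpler proof of such a mean bound when the processing time has bounded mean residual life. Neither paper recovers the three theorems of [7], and we know of no other proof of them.

### 1.1. Our contribution.

We work directly with the stationary queue at a single instant and prove two inequalities.

- The Chernoff bound for the infinite-server queue also bounds the s.s.p.d. of the $n$-server queue. This settles the case $B\to\infty$.
- A covariance inequality follows from the fact that one extra job raises the number in system by at most one, in distribution. One test function then settles the case $B\to0$. Another bounds the mean queue length, which yields the result on idle servers.

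Several ingredients are borrowed. Lemma 1 is a stationary form of Reed's identity [18, Proposition 2.1]. We discard its convolution term in the manner of Garsia's proof of the maximal ergodic theorem [6]. Inserting artificial jobs is the device of [5, 7]. Hong [11] bounds covariances by a coupling that removes one server, which is close in spirit to Lemma 2. Lemma 3 is a size-bias coupling of the kind used in Stein's method [8], and Lemma 6 uses Kingman's martingale bound [14]. No result of [5, 7, 11, 15, 18] is assumed.

### 1.2. Outline of paper.

Section 2 states the results. Section 3 proves the two inequalities, and Section 4 records the limit theorems needed to apply them. Sections 5–7 prove the three theorems. Section 8 checks that they contain those of [7], and Section 9 concludes. The appendix proves a classical central limit theorem for completeness.

## 2. Main results.

Let $A$ and $S$ be strictly positive random variables with the same finite mean. We choose the unit of time so that $\mathbb E A=\mathbb E S=1$, and write $c_A^2,c_S^2$ for their variances. Put $\lambda=n-B\sqrt n$. Let $Q^n_B(t)$ be the number in system in the FCFS $GI/GI/n$ queue with inter-arrival times distributed as $A/\lambda$ and processing times distributed as $S$. We assume:

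1. $\mathbb E A^2<\infty$ and $\mathbb E S^2<\infty$.
2. $c_A^2+c_S^2>0$.
3. For each $B>0$ and all large $n$, $Q^n_B(t)$ has a weak limit $Q^n_B(\infty)$ that does not depend on the initial conditions.

The H-W and $T_0$ assumptions of [7] imply these. Let $F$ be the distribution function of $S$, let $\bar F=1-F$, and define
$$\kappa=\int_0^\infty \bar F(t)^2\,dt,\qquad z=1-\kappa+c_A^2\kappa,\qquad K=3\mathbb E A^2+2\mathbb E S^2 .$$
We have $0<\kappa\le1$, with $\kappa=1$ only for constant $S$. Hence $z>0$.

**Theorem 1.** *For every $B>0$, $\ \limsup_{n}\mathbb P(Q^n_B(\infty)\ge n)\le e^{-B^2/(2z)}$. Moreover,*
$$\lim_{B\to\infty}B^{-2}\log\Big(\limsup_{n\to\infty}\mathbb P\big(Q^n_B(\infty)\ge n\big)\Big)=-\frac1{2z}.$$

**Theorem 2.** *For every $B>0$,*
$$\liminf_{n\to\infty}\mathbb P\big(Q^n_B(\infty)<n\big)\ge\frac{B}{B+\sqrt K}.$$

**Theorem 3.** *For every $B>0$,*
$$\lim_{x\to\infty}x^{-2}\log\Big(\liminf_{n\to\infty}\mathbb P\big(Q^n_B(\infty)\le n-x\sqrt n\big)\Big)=-\frac1{2z}.$$

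Each theorem strengthens the one with the same number in [7]; see Section 8.1.

## 3. Upper bounds.

In this section $n$ and $\lambda\in(0,n)$ are arbitrary. We write $\mathbb E[X;E]$ for $\mathbb E[X\mathbf 1_E]$.

### 3.1. Additional definitions and notations.

Under FCFS, a job starts at the later of its arrival time and the $n$th largest departure time among earlier jobs (taken as $-\infty$ if there are fewer than $n$). Induction gives the following monotonicity.

**(M)** *Start and departure times are nondecreasing functions of the ordered arrival times and of the processing times.*

Let $\Pi$ be a stationary renewal point process on $\mathbb R$ with gaps distributed as $A/\lambda$. A point $t\in\Pi$ represents an arrival at time $-t$. Let $T_1<T_2<\cdots$ be the positive points, so that job $k$ has age $T_k$ at time $0$ and **larger indices mean older jobs**. Put
$$N(s)=|\Pi\cap[0,s]|,\qquad A_0=\lambda T_1,\qquad A_k=\lambda(T_{k+1}-T_k).$$
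Job $k$ has processing time $S_k$. The variables $A_0,A_1,\dots,S_1,S_2,\dots$ are independent, and $\mathbb E A_0=\mathbb E A^2/2$.

Following Loynes [17], delete all jobs that arrive before time $-\tau$ and let $\tau\to\infty$. The waiting time of job $k$ increases to a limit $W_k$, and the limiting system is a stationary FCFS queue. By (M), $W_k$ is a nondecreasing function of
$$(-A_k,\ S_{k+1},\ -A_{k+1},\ S_{k+2},\ \dots). \tag{1}$$
In particular, $W_k$ is independent of $(T_k,S_k)$, and its law does not depend on $k$. Let $W$ have this law. Since $\lambda<n$ and $\mathbb E S^2<\infty$, the Kiefer–Wolfowitz theorem [13] gives $\mathbb E W<\infty$.

Let $\chi_k=\mathbf 1\{S_k>T_k-W_k\}$, and for $s\ge0$ define
$$Q=\sum_k\chi_k,\qquad Y=\sum_k\mathbf 1\{S_k>T_k\},\qquad L_s=\sum_k\mathbf 1\{T_k-W_k<s\le T_k\}.$$
Here $Q$ is the number in system at time $0$. It is the increasing limit of the numbers in the systems started empty, so it has the law of $Q^n_B(\infty)$ when $\lambda=n-B\sqrt n$. The variable $Y\le Q$ is the number in the infinite-server queue with the same input. Finally, $L_s$ is the number waiting at time $-s$, and has the law of $L:=L_0=(Q-n)^+$.

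Since $\mathbb E\sum_k g(T_k)=\lambda\int_0^\infty g$ for $g\ge0$,
$$\mathbb E L=\lambda\mathbb E W<\infty,\qquad \mathbb E Q=\lambda\mathbb E W+\lambda,\qquad \mathbb E(n-Q)^+=n-\lambda. \tag{2}$$

We use three more textbook facts.

- **Lorden's inequality** [16]. If $V_i>0$ are i.i.d. with mean $1$, then $\sum_{j\ge0}\mathbb P(V_1+\dots+V_j\le x)\le x+\mathbb E V_1^2$ for $x\ge0$.
- **Campbell's formula** [2, Chapter 1]. Let $\Pi^t$ have a point at $t$ and i.i.d. gaps distributed as $A/\lambda$ on both sides. For bounded measurable $\varphi$, $\ \mathbb E[\varphi(\Pi)\sum_k\bar F(T_k)]=\lambda\int_0^\infty\bar F(t)\,\mathbb E\varphi(\Pi^t)\,dt$.
- **Harris's inequality** [10]. An increasing event and a decreasing event in countably many independent real random variables are nonpositively correlated.

**Lemma 1.** *Let $g:\mathbb R\to[0,\infty)$ be nonincreasing, right-continuous, constant on $(-\infty,0]$ and integrable on $[0,\infty)$. Put $\Lambda_g=\int_0^\infty L_s\,|dg(s)|$. Then*
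$$\sum_k g(T_k-W_k)=\sum_k g(T_k)+\Lambda_g,\qquad \mathbb E\Lambda_g=g(0)\,\mathbb E L .$$

*Proof.* The difference $g(T_k-W_k)-g(T_k)$ is the $|dg|$-measure of $(T_k-W_k,T_k]$. Sum over $k$, and use $\mathbb E L_s=\mathbb E L$. ∎

### 3.2. Main upper bound results.

**Theorem 4.** *For all $\theta>0$, $\ \mathbb P(Q\ge n)\le\mathbb E e^{\theta(Y-n)}$.*

For the second inequality, let $h(t)=\mathbb E[S+\mathbb E S^2;\,S>t]$. Let $\ell(t)$ be $\lambda$ times the length of the gap of $\Pi$ that contains $t$. Define
$$\Gamma=\sum_k h(T_k-W_k)\mathbf 1\{W_k\le T_k\}+\lambda\int_0^\infty\bar F(t)\big(\ell(t)+2\mathbb E A^2\big)\,dt. \tag{3}$$
Since $\int_0^\infty h=2\mathbb E S^2$ and $\mathbb E\ell(t)=\mathbb E A^2$, the two terms have means $2\lambda\mathbb E S^2$ and $3\lambda\mathbb E A^2$. Thus $\mathbb E\Gamma=K\lambda$.

**Theorem 5.** *Let $m\ge0$ be an integer, and let $f:\mathbb Z_{\ge0}\to\mathbb R$ satisfy $0\le f(j+1)-f(j)\le\mathbf 1\{j<m\}$ for all $j$. Then*
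$$\mathbb E\big[f(Q)\,(Q-\lambda-\Lambda_{\bar F})\big]\le\mathbb E[\Gamma;\,Q\le m].$$

**Corollary 1.** $\ \mathbb E L\le K\lambda/(n-\lambda)$.

### 3.3. Proof of Theorem 4.

Let $g=\theta^{-1}\log\big(1+(e^\theta-1)\bar F\big)$. This function satisfies the conditions of Lemma 1, with $g(0)=1$, and
$$\mathbb E[e^{\theta Y}\mid\Pi]=\exp\Big(\theta\sum_kg(T_k)\Big).$$
Let $\mathcal G_k=\sigma(\Pi,S_{k+1},S_{k+2},\dots)$. Since $W_k$ is $\mathcal G_k$-measurable, $\mathbb E[e^{\theta\chi_k}\mid\mathcal G_k]=e^{\theta g(T_k-W_k)}$. Integrating out $S_1,\dots,S_r$ in that order gives
$$\mathbb E\Big[\exp\Big(\theta\sum_{k\le r}\big(\chi_k-g(T_k-W_k)\big)\Big)\,\Big|\,\Pi\Big]=1 .$$
Let $r\to\infty$. Fatou's lemma and Lemma 1 yield $\mathbb E[e^{\theta(Q-\Lambda_g)}\mid\Pi]\le\mathbb E[e^{\theta Y}\mid\Pi]$.

Because $\Lambda_g\ge0$ has the same mean as $L$,
$$\mathbb E[Q-n-\Lambda_g;\,Q\ge n]\ge\mathbb E L-\mathbb E\Lambda_g=0 .$$
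Therefore
$$\mathbb P(Q\ge n)\le\mathbb E\big[1+\theta(Q-n-\Lambda_g);\,Q\ge n\big]\le\mathbb E e^{\theta(Q-n-\Lambda_g)}\le\mathbb E e^{\theta(Y-n)}.\qquad∎$$

### 3.4. Two stochastic comparison results.

Fix $f$ and $m$ as in Theorem 5, and note that $f$ is bounded. The first lemma bounds the effect of one processing time.

**Lemma 2.** *On the event $\{W_k\le T_k\}$,*
$$\mathbb E\big[f(Q)\big(\chi_k-\bar F(T_k-W_k)\big)\mid\mathcal G_k\big]\le h(T_k-W_k)\,\mathbb P(Q\le m\mid\mathcal G_k).$$

*Proof.* Condition on $\mathcal G_k$ throughout. Job $k$ starts at the known time $-t$, where $t=T_k-W_k\ge0$. Let $Q_s$ be the number in system at time $0$ when $S_k$ is set to $s\ge0$. Let $S$ be a fresh processing time, so that $Q_S$ has the law of $Q$. We claim that, in the usual stochastic order,
$$Q_{s+S}\le_{\rm st}Q_s+1. \tag{4}$$

If $s>t$, then $Q_{s+S}=Q_s$. Otherwise put $\tau=s-t\le0$. The two systems agree before time $\tau$, and we condition on this common history. Consider those jobs among $1,\dots,k-1$ that have not started before $\tau$. Their processing times are still i.i.d., because the start time of a job depends only on older jobs. Let $a_1\le\dots\le a_r$ be their arrival times, with any value below $\tau$ replaced by $\tau$.

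Prolonging job $k$ by $S$ is the same as placing a new job at the head of the line at time $\tau$. So from $\tau$ onward, the prolonged system serves i.i.d. jobs with arrival times $(\tau,a_1,\dots,a_r)$. By (M), postponing these times to $(a_1,\dots,a_r,0)$ can only increase the number present at time $0$. After the postponement, that number has the law of $Q_s+1$. This proves (4).

Put $u(s)=\mathbb E f(Q_s)$ and $c=\mathbb P(Q\le m)$. By (M), $Q_s$ and $u(s)$ are nondecreasing in $s$. Using (4) first at $s$ and then at $0$,
$$\mathbb E u(s+S)-u(s)\le\mathbb P(Q_s<m)\le\mathbb P(Q_0+1\le m)\le c .$$
Let $0=\sigma_0<\sigma_1<\cdots$ be a random walk with steps distributed as $S$. Telescope up to its first passage above $s$ and apply Lorden's inequality:
$$u(s)-u(0)\le\sum_{j\ge0}\mathbb E\big[u(\sigma_{j+1})-u(\sigma_j);\,\sigma_j\le s\big]\le c\,(s+\mathbb E S^2).$$
The left side of the lemma therefore equals
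$$\mathbb E\big[(u(S)-u(0))(\mathbf 1\{S>t\}-\bar F(t))\big]\le\mathbb E[u(S)-u(0);\,S>t]\le c\,h(t).\qquad∎$$

The second lemma bounds the effect of one arrival. Let $Q^t$ be defined like $Q$, with $\Pi^t$ in place of $\Pi$.

**Lemma 3.** *For $t>0$, $\ \mathbb E f(Q^t)-\mathbb E f(Q)\le\mathbb E[\ell(t)+2\mathbb E A^2;\,Q\le m]$.*

*Proof.* Let $t-\alpha$ and $t+\beta$ be the points of $\Pi$ adjacent to $t$, so that $\ell(t)=\lambda(\alpha+\beta)$. All other gaps are i.i.d. and independent of $(\alpha,\beta)$. Modify $\Pi$ in three steps.

1. Translate the points to the left of $t$ rightward by $\alpha$, so that one of them lands at $t$.
2. Starting from $t$, lay down fresh i.i.d. gaps until a point $t+\beta'>t+\beta$ is reached.
3. Translate the original points to the right of $t$ rightward by $\beta'-\beta$, so that the first of them becomes the point $t+\beta'$.

Given $(\alpha,\beta)$, the number of fresh gaps is a stopping time. Hence the result has the law of $\Pi^t$.

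Every original point has moved to the right. So, for every $s\ge0$, the new process has at most $N(s)+J$ points in $[0,s]$, where $J=J_1+J_2$. Here $J_1$ counts the negative points moved into $[0,\infty)$, and $J_2$ counts the fresh points in $(t,t+\beta]$.

It follows that job $k+J$ of the new system is at least as old as job $k$ of the original one. Give it the processing time $S_k$, and give jobs $1,\dots,J$ fresh processing times. These $J$ youngest jobs delay no older job, so (M) gives $Q^t\le Q+J$. Thus
$$f(Q^t)-f(Q)\le J\,\mathbf 1\{Q\le m\}. \tag{5}$$

Now condition on $\Pi\cap[0,\infty)$ and $(S_k)$. This fixes $Q$, $\beta$ and $\alpha\wedge t$, and leaves the gaps between negative points i.i.d. The points counted by $J_1$ lie within distance $\alpha\wedge t$ of the largest negative point. By Lorden's inequality, the conditional means of $J_1$ and $J_2$ are at most $\lambda(\alpha\wedge t)+\mathbb E A^2$ and $\lambda\beta+\mathbb E A^2$. Their sum is at most $\ell(t)+2\mathbb E A^2$. Take expectations in (5). ∎

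### 3.5. Proof of Theorem 5 and Corollary 1.

*Proof of Theorem 5.* By Lemma 1,
$$Q-\lambda-\Lambda_{\bar F}=\sum_k\big(\chi_k-\bar F(T_k-W_k)\big)+\Big(\sum_k\bar F(T_k)-\lambda\Big).$$
The series converge absolutely in $L^1$ by (2), and the terms of the first with $W_k>T_k$ vanish. Multiply by $f(Q)$ and take expectations. Lemma 2 bounds the contribution of the first series by the expectation, on $\{Q\le m\}$, of the first term of (3). By Campbell's formula and $\int_0^\infty\bar F=1$, the remaining contribution is
$$\lambda\int_0^\infty\bar F(t)\big(\mathbb E f(Q^t)-\mathbb E f(Q)\big)\,dt .$$
Lemma 3 bounds this by the expectation, on $\{Q\le m\}$, of the second term of (3). ∎

*Proof of Corollary 1.* For an integer $c\ge1$, take $f(Q)=L\wedge c$ and $m=n+c$. Theorem 5 gives
$$(n-\lambda)\,\mathbb E[L\wedge c]+\int_0^\infty\mathbb E\big[(L\wedge c)(L-L_s)\big]\,dF(s)\le K\lambda .$$
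The function $\Psi(x)=\int_0^x(y\wedge c)\,dy$ is convex and grows linearly. Hence the integrand is at least $\mathbb E\Psi(L)-\mathbb E\Psi(L_s)=0$. Let $c\to\infty$. ∎

## 4. Asymptotics in the H-W regime.

From now on $\lambda=n-B\sqrt n$, with $B$ fixed as $n\to\infty$. Corollary 1 becomes
$$\lambda\mathbb E W=\mathbb E L\le (K/B)\sqrt n. \tag{6}$$
The function $\psi(x)=\mathbb E|N(x/\lambda)-x|$ does not depend on $\lambda$. Since $\mathbb E N(x/\lambda)=x$, the strong law for renewal processes and Scheffé's lemma give
$$\psi(x)\le2x,\qquad \psi(x)=o(x)\ \text{ as }x\to\infty. \tag{7}$$

**Lemma 4.** *(i) For $g$ as in Lemma 1, $\lambda^{-1}\sum_kg(T_k)\to\int_0^\infty g$ in $L^1$. (ii) $\Gamma/\lambda\to K$ in $L^1$.*

*Proof.* (i) Almost surely $\sum_kg(T_k)=\int N(s)\,|dg(s)|$. The $L^1$ error is therefore at most $\int\lambda^{-1}\psi(\lambda s)\,|dg(s)|$. This tends to $0$ by (7) and dominated convergence.

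(ii) By Lemma 1, the first term of (3) falls short of $\sum_kh(T_k)+\Lambda_h$ by exactly $h(0)L$. Both $\Lambda_h$ and $L$ have mean $O(\sqrt n)$ by (6). So (i) shows that this term, divided by $\lambda$, tends to $2\mathbb E S^2$ in $L^1$.

For the second term, write $\int_0^\infty\bar F\ell=\int_0^\infty\big(\int_0^s\ell\big)\,dF(s)$. The inner integral is nonnegative and has mean $s\mathbb E A^2$. It converges in probability to that mean by the renewal-reward theorem, and hence converges in $L^1$. Its $L^1$ error is at most $2s\mathbb E A^2$, so dominated convergence applies again. ∎

The next lemma is the classical normal approximation for the infinite-server queue, which goes back to Borovkov [4]. A proof is in the appendix. We write $\Phi$ for the standard normal distribution function.

**Lemma 5.** *$(Y-\lambda)/\sqrt n$ converges weakly to the normal law with mean $0$ and variance $z$.*

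## 5. Proof of bound for s.s.p.d. as $B\to\infty$.

**Lemma 6.** *For each $t>0$, $\ \limsup_n\mathbb E e^{t(Y-\lambda)/\sqrt n}\le2\exp\big((\tfrac12+2\mathbb E A^2)t^2\big)$.*

*Proof.* Put $\theta=t/\sqrt n$, $\varepsilon=e^\theta-1$ and $v=2\varepsilon\mathbb E A^2$. Take $n$ large enough that $(1+v)^2\le2$. The inequality $e^{-x}\le1-x+x^2/2$ for $x\ge0$ gives
$$\mathbb E e^{2\varepsilon(1-(1+v)A)}\le\exp(-2\varepsilon v+4\varepsilon^2\mathbb E A^2)=1 .$$
Let $M=\sup_{j\ge0}\sum_{i=1}^j\big(1-(1+v)A_i\big)$. The maximal inequality for nonnegative supermartingales gives $\mathbb P(M>y)\le e^{-2\varepsilon y}$, so $\mathbb E e^{\varepsilon M}\le2$.

If $N(s)=k\ge1$, then $A_1+\dots+A_{k-1}\le\lambda s$. Hence $N(s)\le1+(1+v)\lambda s+M$ for all $s$. Integrating against $dF(s)$ gives $\sum_k\bar F(T_k)\le1+(1+v)\lambda+M$. Therefore
$$\mathbb E e^{\theta(Y-\lambda)}\le\mathbb E\exp\Big(\varepsilon\sum_k\bar F(T_k)-\theta\lambda\Big)\le2\exp\big(\varepsilon+\lambda(\varepsilon-\theta)+\lambda\varepsilon v\big).$$
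Let $n\to\infty$. ∎

*Proof of Theorem 1.* Lemma 6 at $2t$ shows that $e^{t(Y-\lambda)/\sqrt n}$ is uniformly integrable for large $n$. By Theorem 4 and Lemma 5,
$$\limsup_n\mathbb P(Q\ge n)\le\lim_n\mathbb E e^{t(Y-n)/\sqrt n}=e^{-tB+zt^2/2}.$$
Taking $t=B/z$ gives the upper bound. In the other direction, $Q\ge Y$ gives $\liminf_n\mathbb P(Q\ge n)\ge\Phi(-B/\sqrt z)$. Since $\log\Phi(-y)\sim-y^2/2$ as $y\to\infty$, the exponent is exact. ∎

## 6. Proof of bound for s.s.p.d. as $B\to0$.

*Proof of Theorem 2.* Let $I=(n-1-Q)^+$. By (2),
$$B\sqrt n-1\le\mathbb E I\le B\sqrt n .$$
Apply Theorem 5 with $f(Q)=-I$ and $m=n-1$. Since $I\Lambda_{\bar F}\ge0$, it gives $\mathbb E[I(\lambda-Q)]\le\mathbb E[\Gamma;\,Q<n]$. On $\{I>0\}$ we have $I\le B\sqrt n+\lambda-Q$. Together with Lemma 4(ii), this yields
$$\mathbb E I^2\le B^2n+Kn\,\mathbb P(Q<n)+o(n).$$

By Cauchy–Schwarz, $(\mathbb E I)^2\le\mathbb P(Q<n)\,\mathbb E I^2$. Divide by $n$ and pass to a subsequence along which $\mathbb P(Q<n)$ tends to its lower limit $q$. We obtain $B^2\le q(B^2+Kq)$. Hence
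$$Kq^2\ge B^2(1-q)\ge B^2(1-q)^2,$$
which gives $q\ge B/(B+\sqrt K)$. ∎

## 7. Proof of large deviations result for number of idle servers.

By (2) and (6), $Q-Y$ has mean $O(\sqrt n)$. We show that the same bound holds when $Y$ is conditioned to be small.

*Proof of Theorem 3.* Write
$$R=Q-Y=\sum_k\mathbf 1\{S_k\le T_k<S_k+W_k\}.$$
Take $S$ and $W$ independent of each other and of the queue. For any real $y$,
$$\begin{aligned}\mathbb P(S_k\le T_k<S_k+W_k,\ Y\le y)&\le\mathbb P(S_k\le T_k<S_k+W,\ Y\le y)\\&\le\mathbb P(S\le T_k<S+W,\ Y\le y+1).\end{aligned}$$
For the first step, condition on $A_0,\dots,A_{k-1},S_1,\dots,S_k$. Both $W_k$ and $Y$ are nondecreasing in the remaining variables (1), so Harris's inequality applies. For the second step, exchange $S_k$ and $S$, which changes $Y$ by at most one.

Now sum over $k$. By stationarity, $C=|\Pi\cap[S,S+W)|$ satisfies $\mathbb E|C-\lambda W|=\mathbb E\psi(\lambda W)$. Hence
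$$\mathbb E[R;\,Y\le y]\le\mathbb E[C;\,Y\le y+1]\le\lambda\mathbb E W\ \mathbb P(Y\le y+1)+\mathbb E\psi(\lambda W).$$
By (7), for each $\delta>0$ there is a constant $c_\delta$ with $\psi(w)\le\delta w+c_\delta$ for all $w\ge0$. So (6) gives
$$\mathbb E[R;\,Y\le y]\le(K/B)\sqrt n\ \mathbb P(Y\le y+1)+o(\sqrt n). \tag{8}$$

Fix $x$, and put $r=2K/B$ and $y=n-(x+r)\sqrt n$. By Lemma 5, both $\mathbb P(Y\le y)$ and $\mathbb P(Y\le y+1)$ tend to $p=\Phi\big((B-x-r)/\sqrt z\big)$. Markov's inequality and (8) give
$$\mathbb P(Y\le y,\ R>r\sqrt n)\le p/2+o(1).$$
On the rest of $\{Y\le y\}$ we have $Q\le n-x\sqrt n$. Using also $Q\ge Y$,
$$\frac12\,\Phi\Big(\frac{B-x-2K/B}{\sqrt z}\Big)\le\liminf_{n\to\infty}\mathbb P(Q\le n-x\sqrt n)\le\Phi\Big(\frac{B-x}{\sqrt z}\Big).$$
The logarithms of both bounds are asymptotic to $-x^2/(2z)$ as $x\to\infty$. ∎

## 8. Comparison to other bounds from the literature.

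### 8.1. Goldberg's bounds.

Theorem 1 of [7] bounds the large-$B$ exponent from above by $-\frac1{16}(2c_S^2+c_A^2+1)^{-1}$. Our Theorem 1 implies this because $z\le\max(1,c_A^2)$. In fact Theorem 4 and Lemma 6 alone suffice: they give the exponent $-(10+8c_A^2)^{-1}$ without any central limit theorem.

Theorem 2 of [7] assumes in addition that $\mathbb E S^3<\infty$ and $c_A,c_S>0$. It states that
$$\liminf_{B\to0}B^{-1}\liminf_{n\to\infty}\mathbb P\big(Q^n_B(\infty)<n\big)\ge\exp(-10^{27}\delta_{A,S}),$$
for an explicit constant $\delta_{A,S}\ge(200+c_A^2+c_S^2)^{80}$. Our Theorem 2 gives the lower bound $K^{-1/2}$. This is larger, since $K^{-1/2}\ge e^{-K}$ and $K=3c_A^2+2c_S^2+5\le\delta_{A,S}$.

Theorem 3 of [7] assumes $c_A>0$ and bounds the idle-server exponent from below by $-2\mathbb E S^2/\operatorname{Var}A$. This ratio does not depend on the unit of time, and here it equals $-2b/c_A^2$ with $b=\mathbb E S^2$. We have
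$$\int_b^\infty\bar F\le b^{-1}\int_0^\infty t\bar F(t)\,dt=\tfrac12,$$
so Cauchy–Schwarz gives $\frac14\le\big(\int_0^b\bar F\big)^2\le b\kappa$. Thus $z\ge c_A^2\kappa\ge c_A^2/(4b)$, and $-1/(2z)\ge-2b/c_A^2$ as required.

### 8.2. $GI/M/n$ and $GI/D/n$ queues.

Exponential processing times give $2z=1+c_A^2$, and deterministic ones give $2z=2c_A^2$. Both agree with the exact exponents computed in [7, Section 8]. The constant $z$ is the asymptotic peakedness, which also appears in Whitt's heuristic approximation of the s.s.p.d. [19].

### 8.3. Mean queue length.

With $\rho=\lambda/n$, Corollary 1 reads
$$\mathbb E L\le(3c_A^2+2c_S^2+5)\,\frac{\rho}{1-\rho}.$$
This has the scaling of the bounds in [11, 15] and needs only second moments.

## 9. Conclusion and open questions.

Theorems 1 and 3 answer a question raised in [7]: the large-$B$ exponent and the idle-server exponent always coincide. Their common value is that of the infinite-server queue. It depends on $S$ through $\int_0^\infty\bar F^2$, and is insensitive to $S$ when $c_A=1$.

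We have not optimized $K$. Our argument does not identify the exact slope of the s.s.p.d. at $B=0$. Nor does it decide whether Kingman's single-server bound $\frac12(c_A^2+c_S^2)/(1-\rho)$ on $\mathbb E L$ holds for every $n$, a conjecture of Daley discussed in [15].

## 10. Appendix.

### 10.1. Proof of Lemma 5.

We use the martingale central limit theorem [3, Theorem 35.12]. Suppose that, for each $n$, $(X_{n,k})_{k\ge1}$ is a martingale difference sequence with summable variances. Suppose also that the sum of the conditional variances tends in probability to $z>0$, and that $\sum_k\mathbb E[X_{n,k}^2;\,|X_{n,k}|>\delta]\to0$ for every $\delta>0$. Then $\sum_kX_{n,k}$ converges weakly to the centered normal law with variance $z$.

Put $p_k=\bar F(T_k)$ and $\xi_k=p_kA_k-\mathbf 1\{S_k>T_k\}$. Then
$$\lambda-Y=\sum_{k\ge1}\xi_k+A_0-D,\qquad\text{where }D=A_0+\sum_{k\ge1}p_kA_k-\lambda .$$
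The quantity $A_0+\sum_kp_kA_k$ is an upper Riemann sum for $\lambda\int_0^\infty\bar F=\lambda$, so $D\ge0$. Also $\mathbb E D=\mathbb E A_0=\mathbb E A^2/2$. Hence $(A_0-D)/\sqrt n\to0$ in $L^1$.

The $\xi_k$ are martingale differences for the filtration $\sigma(A_0,A_1,S_1,\dots,A_k,S_k)$, with conditional variances $p_k+(c_A^2-1)p_k^2$. By Lemma 4(i) for $\bar F$ and $\bar F^2$, the sum of these variances divided by $n$ tends to $z$ in probability. Finally, $-1\le\xi_k\le p_kA_k$, so for $\delta\sqrt n>1$,
$$n^{-1}\sum_k\mathbb E\big[\xi_k^2;\,|\xi_k|>\delta\sqrt n\big]\le\frac\lambda n\,\mathbb E\big[A^2;\,A>\delta\sqrt n\big]\to0 .$$
The theorem applies with $X_{n,k}=-\xi_k/\sqrt n$. ∎
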